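# A short proof of the quantitative Gibbard–Satterthwaite theorem for three alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedgut, Kalai, Keller and Nisan proved that a voting rule on three alternatives that is $\varepsilon$-far from dictatorships and from two-valued rules has total manipulation power $\Omega(\varepsilon^6)$, and $\Omega(\varepsilon^2)$ if it is neutral. Their proof is a reduction to the quantitative Arrow theorem. We give a short, direct and self-contained proof, which yields the stronger bounds $\Omega(\varepsilon^4)$ and $\Omega(\varepsilon)$. An optional extra step improves the first bound to $\Omega(\varepsilon^2)$. The exponents $2$ and $1$ are optimal.

## 1. Introduction

A *ballot* is a linear order of three alternatives. A social choice function $F$ assigns a winner to each profile $\sigma=(\sigma_1,\dots,\sigma_n)$ of $n$ ballots. Throughout, $\sigma$ is uniformly random.

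The *manipulation power* $M_i$ of voter $i$ is the probability that $\sigma_i$ ranks $F(\tau,\sigma_{-i})$ strictly above $F(\sigma)$, where $\tau$ is an independent uniform ballot. Put
$$M=\sum_{i=1}^n M_i,\qquad p_a=\Pr[F(\sigma)=a],\qquad d=\min_i\Pr[F(\sigma)\ne\operatorname{top}(\sigma_i)].$$
Thus $d$ is the distance of $F$ from the dictatorships, and $\min_a p_a$ is its distance from the rules with at most two values. The rule $F$ is *neutral* if it commutes with permutations of the alternatives.

**Theorem A** (Friedgut, Kalai, Keller and Nisan [FKKN]). *There are absolute constants $C,C'>0$ such that if $d\ge\varepsilon$ and $\min_a p_a\ge\varepsilon$, then $M\ge C\varepsilon^6$. If $F$ is also neutral, then $M\ge C'\varepsilon^2$.*

### Previous work

The proof in [FKKN] uses shifting and Harris's inequality to convert $F$ into an almost transitive social welfare function. It then invokes a quantitative Arrow theorem, where most of the difficulty lies.

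- The neutral case uses Kalai's theorem [Ka]. This rests on the Friedgut–Kalai–Naor (FKN) theorem [FKN], of which [JOW] gives an elementary proof.
- The general case uses Keller's theorem [Ke]. This combines hypercontractivity and reverse hypercontractivity with Mossel's theorem [Mo], which in turn uses the invariance principle.

Isaksson, Kindler and Mossel [IKM] (for neutral rules) and Mossel and Rácz [MR] (for all rules) treat more alternatives by geometric methods. Their bounds lose powers of $n$, so they do not imply Theorem A. Falik and Friedgut [FF] prove a related robust impossibility theorem spectrally, under a different hypothesis. I know of no earlier proof of Theorem A that avoids the quantitative Arrow theorem, and of no improvement of its exponents.

### What is new

The main contribution is the proof, in Sections 2 and 3, of the following statement.

**Theorem 1.** *There is an absolute constant $C>0$ such that every social choice function on the alternatives $a,b,c$ satisfies*
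$$M\ge C\min\{d,\ (p_ap_bp_c)^2\}.$$

Under the hypotheses of Theorem A we have $p_ap_bp_c\ge\varepsilon^2/3$, so $M=\Omega(\varepsilon^4)$. For neutral $F$ we have $p_ap_bp_c=1/27$, so $M=\Omega(\varepsilon)$. Both parts of Theorem A follow.

The proof uses no form of Arrow's theorem, the classical Gibbard–Satterthwaite theorem, the FKN theorem or the invariance principle. It needs neither shifting nor Harris's inequality. The few standard inequalities it does use are proved in Section 2, in a few lines each.

Section 4 is not needed for Theorem A. It adds one step to obtain the best exponent.

**Theorem 2.** *For some absolute $C>0$, we have $M\ge C\min\{d,\ p_ap_bp_c\}$. Hence Theorem A holds with exponents $2$ and $1$ in place of $6$ and $2$. Neither exponent can be lowered.*

### The idea

Suppose $M$ is small. By revealing the ballots one at a time, we show that the indicator of "$a$ wins" is close to a sum of three terms:

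- a function of the $a$-versus-$b$ preferences;
- a function of the $a$-versus-$c$ preferences;
- a weighted sum of dictatorships.

One large weight forces $F$ to be nearly a dictatorship. If no weight is large, then the third term is negligible, because an indicator is integer-valued. Finally, the first two terms cannot both vary much, because an indicator has only two values.

This decomposition is modelled on Gibbard's theorem [Gi] that a strategyproof randomized rule is a mixture of one-voter rules and two-alternative rules.

## 2. Notation and tools

The letters $a,b,c$ denote the three alternatives in an arbitrary order. All implied constants are absolute, and $\|U\|^2=\mathbb E U^2$. We write
$$U\approx V\quad\text{for}\quad\|U-V\|^2=O(M).$$
We only ever combine a bounded number of such relations. We may assume that $M$ is below a suitable absolute constant, since otherwise the lower bounds are trivial.

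Let $x_i^{ab}\in\{0,1\}$ indicate that voter $i$ prefers $a$ to $b$, and let $x^{ab}=(x_1^{ab},\dots,x_n^{ab})$. Let $y_i^a=x_i^{ab}x_i^{ac}$, which indicates that she ranks $a$ first. An *$a$-function* is a function of $(x^{ab},x^{ac})$. We need two correlations.

- **(C1)** The bits $x_i^{ab},x_i^{ac}$ are fair and agree with probability $2/3$. Their correlation is $1/3$.
- **(C2)** Given $x_i^{ab}$, the bits $x_i^{ac},x_i^{bc}$ have correlation $1/2$. Indeed, the pair is uniform on $\{00,10,11\}$ or on $\{00,01,11\}$.

For a function $G$ of independent variables $\xi_1,\dots,\xi_n$, let
$$D_iG=\mathbb E[G\mid\xi_1,\dots,\xi_i]-\mathbb E[G\mid\xi_1,\dots,\xi_{i-1}].$$
These martingale differences are orthogonal, so $\operatorname{Var}G=\sum_i\|D_iG\|^2$. Also, $D_iG$ is the conditional expectation of $G-\mathbb E[G\mid\xi_{-i}]$ given $\xi_1,\dots,\xi_i$. This gives the Efron–Stein inequality
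$$\operatorname{Var}G\le\sum_i\mathbb E\operatorname{Var}(G\mid\xi_{-i}).$$

**Lemma 3.** *Let $(X_1,Z_1),\dots,(X_N,Z_N)$ be independent pairs of nonconstant bits, with correlations $\rho_i\in[0,\frac12]$. Let $f=f(X)$ and $g=g(Z)$ be real-valued.*

(i) *$\operatorname{Var}f\le2\|f-g\|^2$.*

(ii) *If all the bits are fair, then $\mathbb E[f^2g^2]\ge(\mathbb Ef)^2(\mathbb Eg)^2$.*

*Proof.* Rescale the bits to have mean $0$ and variance $1$.

(i) Expand $f$ and $g$ in the orthonormal bases $X_S=\prod_{i\in S}X_i$ and $Z_S=\prod_{i\in S}Z_i$. The expectation $\mathbb E[X_SZ_T]$ is $\prod_{i\in S}\rho_i$ if $S=T$, and $0$ otherwise. Hence $\operatorname{Cov}(f,g)\le\frac14(\operatorname{Var}f+\operatorname{Var}g)$, and so $\operatorname{Var}(f-g)\ge\frac12\operatorname{Var}f$.

(ii) For $N=1$, write $f=\alpha+\beta X_1$ and $g=\gamma+\lambda Z_1$. Then
$$\mathbb E[f^2g^2]=(\alpha^2+\beta^2)(\gamma^2+\lambda^2)+4\rho_1\alpha\beta\gamma\lambda\ \ge\ \alpha^2\gamma^2+(|\alpha\lambda|-|\beta\gamma|)^2\ \ge\ \alpha^2\gamma^2.$$
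So for general $N$, averaging both $f$ and $g$ over one coordinate does not increase $\mathbb E[f^2g^2]$. Do this for each coordinate in turn. ∎

Part (i) is the standard tensorization of correlation. Part (ii) is an easy, non-sharp case of Borell's reverse hypercontractive inequality [Bo], which Mossel [Mo] applied to Arrow's theorem.

## 3. Proof of Theorem 1

Let $u_a$ be the indicator of $F(\sigma)=a$.

### Step 1. $u_a$ is close to an $a$-function

Call $\sigma_{-i}$ *bad* if, against these ballots, some pair of a true and a reported ballot is a profitable manipulation for voter $i$. There are $36$ pairs, so $\Pr[\sigma_{-i}\text{ is bad}]\le36M_i$.

Suppose $\sigma_{-i}$ is not bad, and let $R$ be the set of outcomes that voter $i$ can bring about. A truthful vote must elect her favourite member of $R$. Therefore
$$u_a(\,\cdot\,,\sigma_{-i})\ \text{ is one of the functions }\ 0,\ \ 1,\ \ x_i^{ab},\ \ x_i^{ac},\ \ y_i^a.\tag{1}$$
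The last case occurs only when $|R|=3$, and then her top choice always wins.

Put $v_a=\mathbb E[u_a\mid x^{ab},x^{ac}]$. The ballots remain independent given $(x^{ab},x^{ac})$, so Efron–Stein gives
$$\|u_a-v_a\|^2\le\sum_i\mathbb E\operatorname{Var}(u_a\mid\sigma_{-i},x_i^{ab},x_i^{ac}).$$
By (1), the $i$th variance vanishes unless $\sigma_{-i}$ is bad. Hence $u_a\approx v_a$.

### Step 2. An additive decomposition

**Claim.** *There are real numbers $t_1,\dots,t_n$ and mean-zero random variables $f_{ab}=-f_{ba}$, with $f_{ab}$ depending only on $x^{ab}$, such that for every $a$,*
$$u_a\approx w_a:=p_a+f_{ab}+f_{ac}+\sum_it_i\left(y_i^a-\tfrac13\right).\tag{2}$$

*Proof.* Let $r=v_a+v_b+v_c-1$ and $\delta_i=\|D_ir\|^2$, where $D_i$ is taken with respect to the ballots. Since $u_a+u_b+u_c=1$, Step 1 gives $r\approx0$. Thus $\sum_i\delta_i=O(M)$.

Fix $i$, and write $U\sim V$ for $\|U-V\|^2=O(\delta_i)$. Put $\bar x_i^{ab}=x_i^{ab}-\frac12$ and $\bar y_i^a=y_i^a-\frac13$. As a function of $\sigma_i$, the difference $D_iv_a$ has mean zero and depends only on the two bits $x_i^{ab},x_i^{ac}$. So
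$$D_iv_a=A_i^{ab}\,\bar x_i^{ab}+A_i^{ac}\,\bar x_i^{ac}+T_i^a\,\bar y_i^a,\tag{3}$$
where the three coefficients are $a$-functions of the first $i-1$ ballots.

Sum (3) over the alternatives, using $\bar x_i^{ba}=-\bar x_i^{ab}$ and $\bar y_i^a+\bar y_i^b+\bar y_i^c=0$:
$$\begin{aligned}D_ir={}&(A_i^{ab}-A_i^{ba})\,\bar x_i^{ab}+(A_i^{bc}-A_i^{cb})\,\bar x_i^{bc}+(A_i^{ca}-A_i^{ac})\,\bar x_i^{ca}\\&+(T_i^a-T_i^c)\,\bar y_i^a+(T_i^b-T_i^c)\,\bar y_i^b.\end{aligned}$$
The five functions of $\sigma_i$ on the right, together with the constant $1$, span all functions of a ballot. Indeed, their span contains every $x_i^{ac}-y_i^a$, which is the indicator of the ballot $b\succ a\succ c$. As there are six ballots, the five functions are linearly independent, so their Gram matrix is a fixed positive definite matrix. The coefficients do not depend on $\sigma_i$, so each has squared norm $O(\delta_i)$. That is,
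$$A_i^{ab}\sim A_i^{ba}\quad\text{and}\quad T_i^a\sim T_i^b\qquad\text{for all }a\ne b.$$

Now let $U$ be an $a$-function and $V$ a $b$-function. Given $x^{ab}$, they are functions of $x^{ac}$ and $x^{bc}$ respectively. By (C2) we may apply Lemma 3(i) conditionally on $x^{ab}$, and we get
$$\|U-\mathbb E[U\mid x^{ab}]\|^2\le2\|U-V\|^2.$$
This has two consequences.

- We have $A_i^{ab}\sim A_i^{ba}\sim B_i^{ab}$ for some function $B_i^{ab}=B_i^{ba}$ of $x_1^{ab},\dots,x_{i-1}^{ab}$.
- We have $\mathbb E[T_i^a\mid x^{ab}]\sim T_i^a\sim\mathbb E[T_i^a\mid x^{ac}]$. By (C1) and Lemma 3(i), the first of these has variance $O(\delta_i)$. So $T_i^a\sim T_i^b\sim T_i^c\sim t_i$ for some constant $t_i$.

Define $f_{ab}=\sum_iB_i^{ab}\,\bar x_i^{ab}$. Then $D_iw_a$ is the right side of (3) with the coefficients replaced by $B_i^{ab},B_i^{ac},t_i$. Since $v_a$ and $w_a$ both have mean $p_a$,
$$\|v_a-w_a\|^2=\sum_i\|D_iv_a-D_iw_a\|^2=O\Big(\sum_i\delta_i\Big)=O(M).\qquad∎$$

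### Step 3. A large weight gives a dictator

Suppose that $|t_i|>\frac12$ for some $i$. Fix $\sigma_{-i}$. For a function $G$ of the $i$th ballot, let
$$\Delta G=G(abc)-G(bac)-G(cab)+G(cba),$$
where ballots are written from best to worst. On these four ballots $(x_i^{ab},x_i^{ac})$ equals $11,01,10,00$. So $\Delta$ annihilates every function of only one of the two bits, and $\Delta y_i^a=1$. In particular, $\Delta w_a=t_i$.

If $\sigma_{-i}$ falls under one of the first four cases of (1), then $\Delta u_a=0$, so $|u_a-w_a|>\frac18$ for at least one of the six values of $\sigma_i$. By (2) and Markov's inequality, such $\sigma_{-i}$ have total probability $O(M)$. The bad $\sigma_{-i}$ also have probability $O(M)$. For all other $\sigma_{-i}$, the top choice of voter $i$ wins. Hence $d=O(M)$, and we are done.

From now on, assume that $|t_i|\le\frac12$ for all $i$.

### Step 4. Small weights are negligible

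We use a characteristic function, as is customary in Littlewood–Offord theory.

Let $X,X'$ be independent and uniform in $\{0,1\}^n$. Independently for each $j$, let $Z_j$ be $X_j$, $X_j'$, or a fresh fair bit, each with probability $\frac13$. This coupling has two properties.

- By (C1), both $(X,Z)$ and $(X',Z)$ have the law of $(x^{ab},x^{ac})$.
- Given $X$ and $X'$, the bits $Z_j$ with $X_j\ne X_j'$ are independent and fair.

Regard $w_a$ as a function of $(x^{ab},x^{ac})$, and put
$$Y=w_a(X,Z)-w_a(X',Z)=f_{ab}(X)-f_{ab}(X')+\sum_jt_j(X_j-X_j')Z_j.\tag{4}$$
Let $\theta(s)$ be the distance from $s$ to $\{-1,0,1\}$. By (2), the mean squared distance from $w_a$ to $\{0,1\}$ is $O(M)$. The first property therefore gives $\theta(Y)\approx0$.

Now use $\cos2\pi s\ge1-2\pi^2\theta(s)^2$, and then the second property:
$$1-O(M)\le\left|\mathbb E\,e^{2\pi\mathrm iY}\right|\le\mathbb E\prod_{j:\,X_j\ne X_j'}\cos\pi t_j=\prod_j\frac{1+\cos\pi t_j}{2}\le\exp\Big(-\sum_jt_j^2\Big).$$
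Here the cosines are nonnegative because $|t_j|\le\frac12$, and the last step uses $\frac12(1+\cos\pi t)=1-\sin^2(\pi t/2)\le1-t^2$ for $|t|\le1$. As $M$ is small, we conclude that $\sum_jt_j^2=O(M)$.

The sums over voters in (2) and (4) have independent mean-zero terms, the $j$th of absolute value at most $|t_j|$. So both sums are $\approx0$. Let $\sigma'$ be an independent copy of $\sigma$, and put $\phi_{ab}=f_{ab}(\sigma)-f_{ab}(\sigma')$. This has the law of $f_{ab}(X)-f_{ab}(X')$. We have shown that, for every ordering of the alternatives,
$$u_a\approx p_a+f_{ab}+f_{ac}\qquad\text{and}\qquad\theta(\phi_{ab})\approx0.\tag{5}$$

### Step 5. Some alternative rarely wins

Let $q_{ab}=\Pr[\phi_{ab}\ge\frac23]$. The variable $\phi_{ab}=-\phi_{ba}$ is symmetric, so $q_{ab}=q_{ba}=\frac12\Pr[|\phi_{ab}|\ge\frac23]$. Every real $s$ satisfies
$$s^2\le4\theta(s)^2+2\cdot\mathbf 1\left[|s|\ge\tfrac23\right].$$
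By (5), it follows that $2\|f_{ab}\|^2=\|\phi_{ab}\|^2=O(q_{ab}+M)$, and then that
$$p_a(1-p_a)=\|u_a-p_a\|^2=O(q_{ab}+q_{ac}+M).$$
Name the alternatives so that $q_{ab}$ is the smallest of the three $q$'s. Since $p_c\le(1-p_a)(1-p_b)$, we get
$$p_ap_bp_c\le p_a(1-p_a)\,p_b(1-p_b)=O(q_{ca}q_{cb}+M).\tag{6}$$

On the other hand, (5) gives $\phi_{ca}+\phi_{cb}\approx u_c(\sigma)-u_c(\sigma')$, and the right side never exceeds $1$. By Markov's inequality,
$$\Pr\left[\phi_{ca}\ge\tfrac23\ \text{ and }\ \phi_{cb}\ge\tfrac23\right]=O(M).\tag{7}$$
The first event depends only on the $2n$ bits $(x^{ca}(\sigma),x^{ca}(\sigma'))$, and the second only on $(x^{cb}(\sigma),x^{cb}(\sigma'))$. By (C1), Lemma 3(ii) applies to their indicators. So the probability in (7) is at least $(q_{ca}q_{cb})^2$.

Thus $q_{ca}q_{cb}=O(\sqrt M)$, and (6) gives $p_ap_bp_c=O(\sqrt M)$. This proves Theorem 1, and with it Theorem A. ∎

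## 4. The optimal exponent: proof of Theorem 2

Only the final use of Lemma 3(ii) loses a power. To avoid the loss, we make the $f_{ab}$ monotone and use Harris's inequality [Ha] instead. Monotonization followed by Harris's inequality also appears in [FKKN], and the sorting argument below is that of [GGLRS].

By Steps 3 and 4, we may assume (5).

**Lemma 4.** *There is a mean-zero nondecreasing function $f^*$ of $x^{ab}$ with $f^*\approx f_{ab}$.*

*Proof.* For a real function $h$ on a discrete cube, obtain $S_ih$ by sorting the two values on each edge in direction $i$ into increasing order. The operator $S_i$ preserves the mean and commutes with adding constants. It does not increase $L^1$ or $L^2$ distances, as one checks on a single edge. It also preserves monotonicity in the other directions, because minima and maxima of nondecreasing functions are nondecreasing.

Let $S_I$ be the composition of the $S_i$, $i\in I$, in a fixed order. For any two such compositions $S,S'$, in either norm,
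$$\|h-SS'h\|\le\|h-Sh\|+\|Sh-SS'h\|\le\|h-Sh\|+\|h-S'h\|.\tag{8}$$

Form a random set $I$ by including each voter who ranks $c$ first or last, independently with probability $\frac34$. Then $I$ is a uniform subset of the voters. The positions of $c$ and the set $I$ are jointly independent of $x^{ab}$.

Condition on the positions of $c$, on $I$, and on the ballots outside $I$. What remains is a uniform point $(x_i^{ab})_{i\in I}$ of a cube on which $x^{ac}$ is constant. Put $f=f_{ab}$ and $e=p_a+f_{ab}+f_{ac}-u_a$. On this cube $f=u_a+e+\text{const}$, so
$$\|f-S_If\|\le2\|e\|+\|u_a-S_Iu_a\|.$$
Since $u_a$ is $\{0,1\}$-valued, (8) gives, still on this cube,
$$\|u_a-S_Iu_a\|^2=\|u_a-S_Iu_a\|_1\le\sum_{i\in I}\|u_a-S_iu_a\|_1.$$
By (1), $u_a$ and $S_iu_a$ can differ only where $\sigma_{-i}$ is bad. Averaging over the conditioning, and using $e\approx0$, we obtain
$$\mathbb E_I\|f-S_If\|^2=O(M),$$
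where the norm is now taken over all of $\{0,1\}^n$.

The complement $I^c$ has the same law as $I$. So some fixed $I$ satisfies both $f\approx S_If$ and $f\approx S_{I^c}f$. By (8), we can take $f^*=S_IS_{I^c}f$. ∎

Replace $f_{ab},f_{bc},f_{ca}$ by their monotone approximations, keeping the convention $f_{ba}=-f_{ab}$. Every $f_{ab}$ is now nondecreasing in $x^{ab}$. The relations (5) still hold, and hence so do (6) and (7).

The two events in (7) are now increasing in $(x^{ca}(\sigma),\mathbf 1-x^{ca}(\sigma'))$ and $(x^{cb}(\sigma),\mathbf 1-x^{cb}(\sigma'))$ respectively. In the setting of Lemma 3, nondecreasing $f,g$ satisfy Harris's inequality $\mathbb E[fg]\ge\mathbb Ef\,\mathbb Eg$. Indeed, for $N=1$ it reads $\alpha\gamma+\rho_1\beta\lambda\ge\alpha\gamma$ with $\beta,\lambda\ge0$, and the general case again follows one coordinate at a time.

So (7) gives $q_{ca}q_{cb}=O(M)$, and (6) gives $p_ap_bp_c=O(M)$. This is the inequality in Theorem 2.

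**The exponent $2$ is optimal.** Let $n=2k$ with $k\ge3$, and let $\eta=2^{-k}$. Elect $a$ if the first $k$ voters all prefer $a$ to $c$. Failing that, elect $b$ if the last $k$ voters all prefer $b$ to $c$. Otherwise elect $c$. Then $p_a=\eta$, $p_b=\eta(1-\eta)$ and $d\ge p_c-\frac13>\frac13$, so we can take $\varepsilon=\eta(1-\eta)$.

None of the last $k$ voters can ever manipulate. One of the first $k$ can do so only if the other $k-1$ prefer $a$ to $c$ and the last $k$ prefer $b$ to $c$. Thus $M\le2k\eta^2=O(\varepsilon^2\log(1/\varepsilon))$.

**The exponent $1$ is optimal for neutral rules.** Let $n\ge2$. Elect the top choice of voter $1$, unless all the ballots are identical, in which case elect her second choice. This rule is neutral, and we can take $\varepsilon=d=6^{1-n}$. Every profitable manipulation starts or ends at a profile of identical ballots. Thus $M\le2n\varepsilon=O(\varepsilon\log(1/\varepsilon))$. ∎
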